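\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{The Hypercube Is Not Confluent:\\ A Short Proof from Eleven Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a confluent drawing, two vertices are adjacent when a train can travel
between them on a crossing-free system of tracks. Dickerson, Eppstein,
Goodrich, and Meng showed that the $4$-dimensional hypercube has no such
drawing, by classifying the drawings of the $3$-dimensional cube and
checking that none of them extends. We give a short, self-contained proof
that needs no classification. Eleven vertices of the hypercube induce a
subdivision of $K_5$. By a classical parity argument, two of its
vertex-disjoint paths must meet in the drawing, and a train that switches
from one to the other joins two non-adjacent vertices.
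\end{abstract}

\section{Introduction}

Diagrams are easier to read when their edges do not cross. Confluent
drawing avoids crossings by letting edges share tracks, and in this way it
can display even complete graphs. The same freedom makes it awkward to show
that a graph \emph{cannot} be drawn, since a proof must account for every
way in which the edges might be merged. The $4$-dimensional hypercube $Q_4$
is a natural test: each of its $24$ squares offers a chance to merge edges.

\subsection{Related Prior Work}

Dickerson, Eppstein, Goodrich, and Meng~\cite{degm} introduced confluent
drawings, gave heuristics for finding them, and exhibited several confluent
and non-confluent families. Their concluding theorem states that $Q_4$ is
non-confluent. Its proof first determines the confluent drawings of the
$3$-cube, in seven cases, using the non-planarity of auxiliary graphs and
the uniqueness of embeddings of $3$-connected planar graphs. Four more cases
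rule out an extension to $Q_4$. We know of no other proof of this theorem.

The same authors observe that merging edges requires a $K_{2,2}$, and deduce
that subdividing every edge of a non-planar graph gives a non-confluent
graph. Our Lemma~\ref{lem:switch} is a precise form of their observation.
Eppstein et al.~\cite[Lemmas 1 and 2]{strict} show that edges at vertices of
degree two can be pulled out of shared tracks, provided that the drawing is
\emph{strict} (each edge is realized only once, and there are no loops).
Vertices of degree two play a similar part below, but we do not assume
strictness and we do not redraw the tracks.

Our other ingredient, Lemma~\ref{lem:five}, is the planar case of the van
Kampen--Flores theorem~\cite{vk,flores}, which is also the $K_5$ case of the
Hanani--Tutte theorem~\cite{hanani,tutte}. We include its standard parity
proof; see Skopenkov~\cite[Sections 1.3 and 1.4]{skopenkov} for an
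exposition.

\subsection{Our Results}

We give a new proof of the hypercube theorem. We treat it as the main
theorem of~\cite{degm}, since it is the one that rests on a separate lemma
and an extended case analysis. The running-time bound and the positive
constructions of that paper are independent of it, and we do not revisit
them.

The new step is to look only at the vertices within distance two of a fixed
vertex. They induce a $K_5$ in which all edges are subdivided except the
four at that vertex. This subgraph still contains six squares, so its edges
can be merged. However, of any two disjoint edges of the $K_5$, at least one
is subdivided, and this turns out to be enough. We never need to determine
which edges are merged.

Section~\ref{sec:confluent} recalls the definition and shows how to switch
tracks. Section~\ref{sec:five} gives the parity argument.
Section~\ref{sec:non} proves the theorem, and then recovers the other
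non-confluent examples of~\cite{degm}.

\section{Confluent Drawings}
\label{sec:confluent}

We use the definition of~\cite{degm}. At each interior point of a piecewise
smooth curve there are two tangent rays, one pointing along the curve toward
each end. The curve is \emph{locally-monotone} if it does not intersect
itself and these rays always form an angle greater than $90^\circ$. A
\emph{confluent drawing} of a graph places the vertices at distinct points
of the plane and supplies a union $A$ of locally-monotone curves such that:
\begin{itemize}
\item Two vertices are adjacent exactly when some locally-monotone curve in
$A$ joins them. We say that such a curve \emph{represents} the edge.
\item Locally-monotone curves in $A$ may overlap, but may not cross.
\end{itemize}
From the second condition we use only that two curves cannot pass through a
common point with four distinct tangent rays that alternate around it.

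As usual~\cite{strict}, a joining curve counts only if it avoids all other
vertices. For the hypercube this convention loses no generality: if a curve
from $u$ to $v$ through a vertex $w$ were counted, then $uvw$ would be a
triangle, and the hypercube has none.

\begin{lem}
\label{lem:switch}
Let $ab$ and $cd$ be edges with four distinct ends, represented in a
confluent drawing by curves $\alpha$ and $\beta$. If $\alpha$ meets $\beta$,
then $a$ is adjacent to $c$ or to $d$.
\end{lem}

\begin{proof}
Follow $\alpha$ from $a$ to its first point $p$ on $\beta$. This point is
interior to both curves. Continuing along $\beta$ to either $c$ or $d$ gives
a curve with no self-intersection, so it suffices to show that one of the
two choices makes no sharp turn at $p$.

Let $t_a,t_b$ be the tangent rays of $\alpha$ at $p$ toward $a,b$, and let
$t_c,t_d$ be those of $\beta$ toward $c,d$. If both turns were sharp, $t_c$
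and $t_d$ would both be within $90^\circ$ of $t_a$. Being more than
$90^\circ$ apart, they would lie strictly on opposite sides of $t_a$. But
$t_b$ is more than $90^\circ$ from $t_a$, so the cyclic order would be
$t_c,t_a,t_d,t_b$, and the curves would cross.
\end{proof}

Later papers often require all tracks at a junction to be tangent, and allow
a representing curve to intersect itself~\cite{strict}. In that model the
lemma is immediate, since at any common point one of the two directions
along $\beta$ continues $\alpha$ smoothly. Our results therefore hold for
that model as well.

\section{Five Points in the Plane}
\label{sec:five}

A \emph{route} is any continuous path in the plane, possibly
self-intersecting. Two routes are \emph{independent} if they have four
distinct ends.

\begin{lem}[van Kampen, Flores]
\label{lem:five}
If five distinct points of the plane are joined in pairs by ten routes, then
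two independent routes meet.
\end{lem}

\begin{proof}
Suppose not. Choose axes so that the five points have different
$x$-coordinates, and move them onto the parabola $y=x^2$ by a homeomorphism
$(x,y)\mapsto(x,y+g(x))$. They are now the corners of a convex pentagon.
Independent routes are at positive distance from each other, so they stay
disjoint when we replace every route by a sufficiently close polygonal path
with the same ends. Choose these paths so that their bends and the five
points are all distinct, with no three collinear. Let $N$ count the crossing
pairs of segments that belong to independent routes. At present $N=0$.

Now remove the bends one at a time, each time replacing two consecutive
segments $pq,qr$ of a route by $pr$. The three routes independent of this
one form a closed polygonal curve, which enters the triangle $pqr$ as often
as it leaves it. Its number of crossings with $pr$ thus has the same parity
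as its number of crossings with $pq$ and $qr$ together, and $N$ stays even.
But we finish with a convex pentagon and its diagonals, for which $N=5$.
\end{proof}

\section{Some Non-confluent Graphs}
\label{sec:non}

\subsection{The 4-dimensional cube}

The vertices of $Q_4$ are the subsets of $\{1,2,3,4\}$, and two subsets are
adjacent when they differ in exactly one element.

\begin{theorem}
\label{thm:cube}
The hypercube $Q_4$ has no confluent drawing.
\end{theorem}

\begin{proof}
Suppose it has one, and fix a representing curve for each edge. Join the
five vertices $\emptyset,\{1\},\{2\},\{3\},\{4\}$ in pairs by routes that
follow these curves along the paths
\[
\emptyset,\ \{i\}
\qquad\text{and}\qquad
\{i\},\ \{i,j\},\ \{j\}.
\]
By Lemma~\ref{lem:five}, two independent routes meet. They do not both end
at $\emptyset$, so one of them follows a path $\{i\},\{i,j\},\{j\}$, and the
other follows a path whose vertices contain neither $i$ nor $j$. Both edges
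of the first path have $\{i,j\}$ as an end. By Lemma~\ref{lem:switch}, then,
$\{i,j\}$ is adjacent to a set containing neither $i$ nor $j$. This is
impossible, as the two sets differ in at least two elements.
\end{proof}

The proof uses only the eleven sets of size at most two. It applies without
change to the subgraph they induce, and to every graph containing that one
as an induced subgraph, including all hypercubes of dimension at least four.

\subsection{Other non-confluent graphs}

The remaining negative examples of~\cite{degm} follow in the same way. In
this subsection only, we replace Lemma~\ref{lem:five} by the following
consequence of the Hanani--Tutte theorem~\cite{hanani,tutte}: if the
vertices of a non-planar graph are placed at distinct points of the plane
and its edges are drawn as routes, then two independent routes meet.

A confluent drawing of a non-planar graph therefore has vertex-disjoint
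edges $ab$ and $cd$ whose curves meet. By Lemma~\ref{lem:switch}, each of
$a$ and $b$ has a neighbor in $\{c,d\}$, which gives a cycle of length three
or four. The Petersen graph has no such cycle, and it stays non-planar when
a vertex is deleted. So it is non-confluent, with or without that vertex.

Next let $H$ be non-planar. For each edge $uv$ of $H$, add a vertex $m_{uv}$
adjacent only to $u$ and $v$, and either keep or delete $uv$ itself. Given a
confluent drawing of the result, route each edge $uv$ of $H$ along the path
$u,m_{uv},v$. Two independent routes meet, so Lemma~\ref{lem:switch} gives
some $m_{uv}$ a third neighbor. Hence these graphs are non-confluent too.

\section{Conclusions}

The hypercube fails to be confluent for a reason that is visible within
distance two of any vertex. Parity forces two independent routes to meet,
and switching tracks where they meet creates an edge that the hypercube does
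not have. Because only independent routes are compared, the many ways of
merging the edges of a square never enter the argument.

\begin{thebibliography}{9}

\bibitem{degm}
M.~Dickerson, D.~Eppstein, M.~T. Goodrich, and J.~Y. Meng.
Confluent drawings: Visualizing non-planar diagrams in a planar way.
arXiv:cs/0212046, 2002 (the version discussed here). Journal version:
\emph{J. Graph Algorithms Appl.}, 9(1):31--52, 2005.

\bibitem{strict}
D.~Eppstein, D.~Holten, M.~L\"offler, M.~N\"ollenburg, B.~Speckmann, and
K.~Verbeek. Strict confluent drawing.
\emph{J. Comput. Geom.}, 7(1):22--46, 2016.
Lemma numbers refer to arXiv:1308.6824.

\bibitem{flores}
A.~Flores. \"Uber die Existenz $n$-dimensionaler Komplexe, die nicht in den
$\mathbb{R}^{2n}$ topologisch einbettbar sind.
\emph{Ergeb. Math. Kolloq.}, 5:17--24, 1933.

\bibitem{hanani}
H.~Hanani (Ch.~Chojnacki). \"Uber wesentlich unpl\"attbare Kurven im
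dreidimensionalen Raume. \emph{Fund. Math.}, 23:135--142, 1934.

\bibitem{skopenkov}
A.~Skopenkov. Invariants of graph drawings in the plane. arXiv:1805.10237.

\bibitem{tutte}
W.~T. Tutte. Toward a theory of crossing numbers.
\emph{J. Combin. Theory}, 8:45--53, 1970.

\bibitem{vk}
E.~R. van Kampen. Komplexe in euklidischen R\"aumen.
\emph{Abh. Math. Sem. Univ. Hamburg}, 9:72--78, 1933.

\end{thebibliography}

\end{document}
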